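\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mu_{max}}
\newcommand{\proof}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Mean field flow equations and triviality\\ for arbitrary bare actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopper has shown that the mean field flow equations of four-dimensional scalar field theory have asymptotically free solutions for certain small nonpolynomial bare actions. We remove the restrictions on the bare action and on the coupling: any bare action analytic at zero field can be joined to any renormalised coupling by a smooth solution. The question which remains is whether asymptotic freedom survives when the effective action is required to exist for all real values of the field, at every scale.

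We prove that it does not. In this class every solution without ultraviolet cutoff is a free field, and triviality holds for all bare actions, however they depend on the cutoff. No growth, sign or smallness condition is imposed. If the two-point function $f_2$ stays bounded below, then at logarithmic distance $\mu$ from the cutoff the four-point function obeys $\mu f_4\le (1-f_2)^4/18+o(1)$, uniformly in the bare action. Pure $\vp^4$-theory attains this bound for every positive bare coupling.
\end{abstract}

\section{Introduction}

Scalar field theory in four dimensions is expected to become free when the ultraviolet (UV) cutoff is removed. Following the work of Aizenman \cite{Aiz} and Fr\"ohlich \cite{Fro}, this was proven for Ising and $\vp^4$ lattice models by Aizenman and Duminil-Copin \cite{ADC}. Their methods need interactions of a special type. Renormalisation group proofs in hierarchical models treat weak coupling \cite{GK} or particular initial data such as the Ising measure \cite{HHW}. These results leave room for nonpolynomial bare actions with a different behaviour. Halpern and Huang \cite{HH} proposed that such actions can be asymptotically free, and Morris \cite{Mor} argued against this. As is stressed in \cite{K26}, an analysis near the Gaussian fixed point does not decide the matter.

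Kopper \cite{K22} studied the problem nonperturbatively in the mean field limit of Polchinski's flow equations (FEs) \cite{Pol}. His main theorem gives asymptotically free solutions for a class of bounded nonpolynomial bare actions with very small couplings. He also constructed trivial solutions for weakly coupled pure $\vp^4$-theory. Kopper and Wang extended the second result to all couplings, to $O(N)$ models and to a physical mass \cite{KW}, and related it to perturbation theory \cite{KW2}. Momentum dependence is taken into account in \cite{Bor,K26}. In \cite{K22,KW} one chooses the two-point function and computes the other $n$-point functions from it. This gives the Taylor coefficients of the effective action at zero field. It does not tell whether the effective action exists at all field values, even if the bare action does.

Our first result, Theorem \ref{flex}, extends the existence theorem of \cite{K22} to all bare actions analytic at zero field and to all renormalised couplings. It shows that no condition on such a bare action alone can single out the physical solutions among the smooth ones. We therefore turn to {\it global} solutions, for which the effective action exists for all real values of the field at every scale. Every smooth bare action bounded from below generates one. For global solutions we prove the following.
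\begin{itemize}
\item A solution which extends to arbitrarily high energies is a free field (Theorem \ref{liouville}).
\item If the renormalised two-point function stays bounded below, then the higher $n$-point functions vanish in the UV limit at every fixed energy above the renormalisation scale, uniformly in the bare action (Theorem \ref{triv}).
\item Under the same condition the four-point function is at most $((1-f_2)^4+o(1))/(18\mu)$, and pure $\vp^4$-theory attains this value (Theorem \ref{sharp}).
\end{itemize}
So irrelevant terms cannot produce asymptotic freedom in this class. They cannot even increase the leading coefficient of the renormalised coupling.

The mean field effective action obeys the parabolic equation of the local potential approximation. Its stationary solutions were analysed by Felder \cite{Fel}, who constructed non-Gaussian ones in dimensions $2<d<4$. Our main tool is a closed system of two equations for combinations of the second, third and fourth derivatives of the effective action. It yields a differential Harnack inequality valid at any coupling. The localisation argument is modelled on Li and Yau \cite{LY}, and the use of invariant half-planes on Weinberger \cite{Wei} and Hamilton \cite{Ham}. The variable $y$ used below is the field variable of the Legendre transformed flow, see \cite{Mor2}.

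Section \ref{sec:fe} recalls the mean field FEs and introduces global solutions. In section \ref{sec:flex} we construct solutions with prescribed bare action. Section \ref{sec:bounds} contains the a priori bounds on global solutions. In section \ref{sec:uv} we deduce triviality and the optimal bound on the four-point function.

\section{The flow equations in the mean field limit}
\label{sec:fe}

\subsection{The flow equations for the moments}

We use the setting of \cite{K22}. The flow parameter $\al$ runs from the UV cutoff $\al_0$ to $1$, and
\[
\mu=\ln\frac{\al}{\al_0}\in[0,\mm]\ ,\qquad \mm=\ln\frac1{\al_0}\ .
\]
Let $A_n$, $n\in2\mathbb{N}$, be the mean field connected amputated Schwinger functions. The dimensionless functions $f_n=n\,\al^{2-n/2}(16\pi^2)^{1-n/2}A_n$ satisfy
\begin{equation}
f_{n+2}=\frac1{n+1}\sum_{n_1+n_2=n+2}f_{n_1}f_{n_2}
+\frac{n-4}{n(n+1)}\,f_n+\frac{2}{n(n+1)}\,\pa_\mu f_n\ .
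\label{hier}
\end{equation}
The values $f_n(0)$ are the bare couplings. A family of solutions has a UV limit if all $f_n(\mm)$ converge for $\mm\to\infty$. The limit is trivial if it vanishes for all $n\ge4$. A family with a nontrivial limit is asymptotically free if $\pa_\mu^lf_n(0)\to0$ for all $n\ge4$, $l\ge0$.

\subsection{The flow equation for the effective action}

We set $t=\mu/2$ and $T=\mm/2$, and use the dimensionless field $x=4\pi\sqrt\al\,\vp$. Primes and dots denote derivatives with respect to $x$ and $t$. Consider
\begin{equation}
\pa_tu=u''-(u')^2-xu'+4u\ .
\label{pde}
\end{equation}
We write $v=u'$, $p=u''$, $q=u'''$, $r=u''''$, so that
\begin{equation}
\pa_tv=v''-(x+2v)v'+3v\ .
\label{burg}
\end{equation}
Inserting the formal series $v=\sum_nf_nx^{n-1}$ in \eqref{burg} gives exactly \eqref{hier}.

A {\it global solution} on a time interval $I$ is a smooth real solution $u$ of \eqref{pde} on $I\times\R$. Nothing is assumed about its behaviour for $|x|\to\infty$. We call it {\it free} if $q\equiv0$. If $u$ is even in $x$, then $f_n(\mu)=\pa_x^nu(t,0)/(n-1)!$ solves \eqref{hier}. In particular
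\[
f_2(\mu)=p(t,0)\ ,\qquad 6f_4(\mu)=r(t,0)\ .
\]
Adding a multiple of $e^{4t}$ to $u$ affects neither \eqref{pde} nor the $f_n$.

To a solution we associate the operator
\[
\D=\pa_t-\pa_x^2+(x+2v)\,\pa_x\ .
\]
It satisfies $\D(YZ)=Y\D Z+Z\D Y-2Y'Z'$ and $\D(Z')=(\D Z)'-(1+2p)Z'$. Hence
\begin{equation}
\begin{split}
&\D u=4u+v^2\ ,\qquad \D v=3v\ ,\qquad \D p=2p-2p^2\ ,\\
&\D q=(1-6p)\,q\ ,\qquad \D r=-8pr-6q^2\ .
\end{split}
\label{ids}
\end{equation}
We often argue by {\it first contact}: if $Z<S$ at earlier times and $Z=S$ at an interior point, then $\D Z\ge\D S$ there. The letters $C,c$ stand for positive constants which may change from line to line.

\begin{prop}
\label{exist}
Let $u_0$ be smooth and bounded from below. There is exactly one global solution on $[0,\infty)$ with $u(0,\cdot)=u_0$ which is bounded from below on bounded time intervals. If initial data with a common lower bound converge in $C^\infty_{loc}$, then so do these solutions.
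\end{prop}

\proof Let $u,\tilde u$ be two such solutions with $\tilde u_0\le u_0$, and let $\D$ belong to $u$. On a bounded time interval and for large $C$, the function $\zeta=e^{-4t}u+\ln(1+x^2)+C(1+t)$ is positive and tends to infinity with $|x|$. It satisfies $\D\zeta\ge e^{-4t}v^2-2|v|-2+C\ge0$. For $d=\tilde u-u$ we have $\D d=4d-(d')^2$. Thus $Z=1-e^{-d}\le1$ obeys $\D Z=4de^{-d}\le4Z$. So $Z$ has no first contact with $\vep e^{5t}\zeta$ for any $\vep>0$, and $\tilde u\le u$. This gives uniqueness and the bound $u\ge e^{4t}\inf u_0$.

Call $u_0$ {\it regular} if, for some $P_0>0$, the function $u_0'-P_0x$ and all its derivatives are bounded. Let $\dot P=2P-2P^2$, $P(0)=P_0$. For $w=v-Px$, equation \eqref{burg} reads
\[
\pa_tw=w''-\big((1+2P)x+2w\big)w'+(3-2P)w\ .
\]
A time dependent rescaling of $x$ removes the term $(1+2P)xw'$. What remains is a viscous Burgers equation with bounded data. It has a solution for all times, with all derivatives bounded on bounded time intervals \cite{LSU}. This settles the case of regular data.

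For $|x|<R$ put $\chi=(R^2-x^2)^{-1}$ and $C_R=\sup(\chi''-\chi'^2)<\infty$. Then $e^{4t}(\sup_{|x|\le R}u_0+C_Rt+\chi)$ is a supersolution of \eqref{pde}, so it bounds $u$ from above. The function $w=e^{-u}$ solves the linear equation $\pa_tw=w''-xw'-4uw$. By the local parabolic estimates \cite{LSU}, local bounds on $u$ thus imply local bounds on all its derivatives. Together with uniqueness this gives the continuity statement. It also gives existence, since $u_0$ is a $C^\infty_{loc}$ limit of regular data with a common lower bound. \qed

\section{Solutions with prescribed bare action}
\label{sec:flex}

In this section we consider only the system \eqref{hier}. For odd $n$ put $c_{n,l}=n!\,\pa_t^lf_{n+1}$. Then \eqref{hier} and its derivatives read
\begin{equation}
c_{n,l+1}-c_{n+2,l}=(3-n)\,c_{n,l}
-\sum_{i\ {\rm odd}}\ \sum_{j}\binom{n+1}{i}\binom{l}{j}\,c_{i,j}\,c_{n+1-i,l-j}\ .
\label{jet}
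\end{equation}
Give $c_{n,l}$ the weight $N=n+2l$. The terms on the left have weight $N+2$, and all factors on the right have weight at most $N$. So at fixed $t$ the numbers $c_{n,0}$ determine all $c_{n,l}$, and so do the numbers $c_{1,l}$. The following type of estimate is known from control theory \cite{LR}.

\begin{lemma}
\label{jets}
Let the numbers $c_{n,l}$ satisfy \eqref{jet}, and let $\eta\ge0$, $K\ge\sqrt{2+4\eta}$. The bound
\[
|c_{n,l}|\le\eta\,\rho^n\,K^{n+2l-1}\,(n+2l)!
\]
holds for all $n,l$ if either $\rho=1/2$ and it holds for $l=0$, or $\rho=2$ and it holds for $n=1$.
\end{lemma}

\proof We use induction in the weight. Since $\binom lj\le\binom{2l}{2j}$, we have $\sum_{i+2j=s}\binom{n+1}i\binom lj\le\binom{N+1}s$. So the right side of \eqref{jet} is bounded by
\[
\eta\rho^n(1+\eta\rho)K^{N-1}(N+2)!\ \le\ \tfrac12\,\eta\rho^nK^{N+1}(N+2)!\ .
\]
At weight $N+2$ we go up in $l$ if $\rho=1/2$, using $\rho^2+\frac12\le1$. We go up in $n$ if $\rho=2$, using $1+\frac12\le\rho^2$. \qed

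We also need Borel's theorem in the Gevrey class of order two \cite{Pet,MRR}. It says that for each $K$ there is a $K_1$ with the following property. If $|d_l|\le K^{l+1}(2l)!$ for all $l$, then there is a smooth function $h$ on $[0,1]$ with $h^{(l)}(0)=d_l$ and $|h^{(l)}|\le K_1^{l+1}(2l)!$ for all $l$.

For $\de,\beta>0$ the running coupling of \cite{K22} is
\[
\de(\mu)=\frac{\de}{1+\beta\de\,(\mm-\mu)}\ .
\]

\begin{thm}
\label{flex}
For any $\de,\beta,K_0>0$ there is a constant $K$ with the following property. Let $\mm\ge2$, $0\le\eta\le1$, and prescribe any bare couplings with $|f_n(0)|\le\eta K_0^n$. Then \eqref{hier} has a smooth solution with these bare couplings such that $f_2(\mu)=-\de(\mu)$ for $\mu\ge1$ and
\begin{equation}
|\pa_\mu^lf_n(\mu)|\le\big(\eta+\de(\mu)\big)\,K^{n+2l}\,\frac{(n+2l)!}{n!}\ ,\qquad 0\le\mu\le\mm\ .
\label{gev}
\end{equation}
The values $f_n(\mm)$ do not depend on the cutoff, and $3f_4(\mm)=\de+(1-\beta)\de^2$. If this number is nonzero and $\eta\to0$ for $\mm\to\infty$, the solutions are asymptotically free.
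\end{thm}

\proof Compute the numbers $c_{n,l}$ from the bare couplings by \eqref{jet}. Lemma \ref{jets} with $\rho=1/2$ gives $|c_{1,l}|\le\eta\,C^{l+1}(2l)!$. Choose $h(\mu)$ with $\pa_t^lh(0)=c_{1,l}$ and with bounds of the same form on $[0,1]$. Take a cutoff function $\chi$ with $|\chi^{(l)}|\le C^{l+1}(2l)!$ which equals $1$ near $\mu=0$ and vanishes for $\mu\ge1$. Set
\[
f_2(\mu)=\chi(\mu)h(\mu)-(1-\chi(\mu))\,\de(\mu)\ ,
\]
and define the other $f_n$ by \eqref{hier}. They take the prescribed bare values, because the $c_{1,l}$ determine the $c_{n,0}$. From $\pa_\mu^l\de(\mu)=\beta^l\,l!\,\de(\mu)^{l+1}$ and the Leibniz rule we get $|\pa_t^lf_2|\le(\eta+\de(\mu))\,C^{l+1}(2l)!$. Lemma \ref{jets} with $\rho=2$ then gives \eqref{gev}. The derivatives of $f_2$ at $\mm$ do not depend on $\mm$, so neither do the $f_n(\mm)$. The value of $f_4$ follows from \eqref{hier} for $n=2$. \qed

Thus every renormalised coupling $f_4(\mm)$ is reached, with an effective action which is analytic in a fixed disc around $x=0$. The bare action may be $\eta\sin^2x$, or $\eta x^4$, or even zero. The price is that these solutions are in general not analytic in $\mu$ on $[0,1]$, unlike the asymptotically free solutions of \cite{K22}. The results which follow make no assumption on analyticity and apply to both kinds.

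\section{Bounds on global solutions}
\label{sec:bounds}

Let $u$ be a global solution on $(0,T]$. It need not be even, and it need not have a limit for $t\to0$. We set
\[
\om(t)=\frac1{1-e^{-2t}}\ ,\qquad\mbox{so that}\quad\dot\om=2\om-2\om^2\ .
\]

\subsection{Maximum principles}

\begin{lemma}
\label{liyau}
We have $p\le\om$. For $0<t_0<t_1<T$ we have $|u|\le C(1+x^2)$ and $|v|\le C(1+|x|)$ on $[t_0,t_1]\times\R$. If $u$ is even, $u(T,0)=0$, $t_0\ge1$, and $p(t,0)\ge-M$ on $[t_0,T]$, then $C$ depends only on $M$, $T-t_0$ and $T-t_1$.
\end{lemma}

\proof For $0<\vep\le1/2$ the function $F=p-\vep v^2$ satisfies
\[
\D F=2F-4\vep v^2-2(1-\vep)(F+\vep v^2)^2\ .
\]
For $t>t_0>0$ and $|x|<R$ we compare it with $s+\chi$, where
\[
s=\frac{\om(t-t_0)}{1-\vep}\ ,\qquad\chi=\Big(24+\frac8\vep\Big)\frac{R^2}{(R^2-x^2)^2}\ .
\]
We have $\dot s=2s-2(1-\vep)s^2$, $(1-\vep)s\ge1$, and $\chi''+\chi'^2/(2\vep\chi)\le\chi^2$. At a first contact we would get $\D F<\dot s-\chi^2-2\vep v^2\chi$. But $x\chi'\ge0$ implies
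\[
\D(s+\chi)\ge\dot s-\chi''-2|v\chi'|\ge\dot s-\chi^2-2\vep v^2\chi\ .
\]
Hence $F<s+\chi$. Letting $R\to\infty$, then $t_0\to0$ and $\vep\to0$, gives $p\le\om$.

Along any path $\ga(t)$, equation \eqref{pde} now gives
\[
\frac{d}{dt}\big[e^{-4t}u(t,\ga)\big]=e^{-4t}\big(p-v^2+(\dot\ga-\ga)v\big)\le e^{-4t}\big(\om+\tfrac14(\dot\ga-\ga)^2\big)\ .
\]
The straight path from $(t,x)$ to $(T,0)$ yields $u\ge-C(1+x^2)$. We also have
\[
u(t,x+h)\le u(t,x)+v(t,x)h+\tfrac12\om h^2\ .
\]
Taking $x=0$ gives the upper bound on $u$. Taking $h=\pm(1+|x|)$ then gives the bound on $v$. The constants involve the solution only through $u(t,0)$ and $v(t,0)$. In the even case $v(t,0)=0$ and $\pa_tu(t,0)=p(t,0)+4u(t,0)$, which proves the last claim. \qed

\begin{lemma}
\label{mp}
Suppose that $xv\ge-C(1+x^2)$ on $[t_0,t_1]\times\R$, and let $Z$ be smooth there.

a) Let $Z\le C(1+|x|)$, $Z(t_0,\cdot)\le0$, and $\D Z\le CZ$ wherever $Z>0$. Then $Z\le0$. The same holds on the half-line $x\ge0$ if $Z(t,0)\le0$.

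b) Let $k>0$, $z_0\ge0$, and $\D Z\le-cZ^{1+1/k}$ wherever $Z>z_0$. Then
\[
Z\le z_0+\Big(\frac{k}{c\,(t-t_0)}\Big)^k\ .
\]
If moreover $Z(t_0,\cdot)\le z_0$, then $Z\le z_0$.
\end{lemma}

\proof For large $\Lambda$ the function $\xi=e^{\Lambda t}(1+x^2)$ satisfies $\D\xi>C\xi$. In case a), $Z$ therefore has no first contact with $\vep\xi$ for any $\vep>0$.

For b), put $\chi=(LR)^k(R-\xi)^{-2k}$ on the set $\xi<R$. Since $\xi'^2\le C\xi$, we get $\D\chi\ge-CL^{-1}\chi^{1+1/k}>-c\chi^{1+1/k}$ for a large $L$ independent of $R$. Let $s=(k/(c(t-t_0)))^k$, or $s=0$ for the last claim. Then $S=z_0+s+\chi$ satisfies $\D S>-cS^{1+1/k}$. So $Z<S$, and we let $R\to\infty$. \qed

By Lemma \ref{liyau} we may use Lemma \ref{mp} for $0<t_0<t_1<T$. The resulting inequalities extend to $t=T$ by continuity.

As a first application, {\it a solution which is quadratic in $x$ at one time stays so}. Indeed, let $\tilde u$ be the free solution with the same data. Then $\D(v-\tilde v)=(3-2\tilde p)(v-\tilde v)$, so $v=\tilde v$ as long as $\tilde u$ exists. Since $u$ is smooth, $\tilde u$ cannot blow up.

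\subsection{A bound on the fourth derivative}

We set $G=\om-p\ge0$. From \eqref{ids} we get $\D G=-2G(p+\om-1)$. If $G$ vanishes at one point, it vanishes at all earlier times by the strong maximum principle. Then $u$ is free, and all our theorems are obvious for it. So we assume $G>0$ and define
\[
Q=r+\frac{q^2}G\ ,\qquad H=2G^2-Q\ ,\qquad y=\om x-v\ .
\]
We note that
\begin{equation}
y'=G\ ,\qquad\D y=(3-2\om)\,y\ .
\label{y}
\end{equation}
Using $G'=-q$ and \eqref{ids}, we find
\[
\D\,\frac{q^2}G=\frac{2q\,\D q}G-\frac{q^2\,\D G}{G^2}-\frac2G\Big(q'-\frac{qG'}G\Big)^2
=-8p\,\frac{q^2}G+2q^2-\frac{2Q^2}G\ .
\]
Hence
\[
\D Q=-8pQ-\frac{2Q^2}G-4q^2\ ,\qquad \D(2G^2)=-8G^2(p+\om-1)-4q^2\ .
\]
The terms $4q^2$ cancel in $\D H$. Substituting $p=\om-G$ and $Q=2G^2-H$, we obtain the closed system
\begin{equation}
\boxed{\ \D G=2G^2-(4\om-2)\,G\ ,\qquad\D H=8G^2-8\om H+\frac{2H^2}G\ }\ .
\label{sys}
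\end{equation}
Far from the cutoff $\om$ may be replaced by $1$, and then $\D(H-4G)=2(H-2G)^2/G\ge0$. This identity is what makes the estimates below work in four dimensions.

\begin{lemma}
\label{pearson}
We have $H\ge0$, that is $Q\le2G^2$.
\end{lemma}

\proof Let $Z=-H$. Where $Z>0$, the inequality of the means gives $8G^2+2Z^2/G\ge6Z^{4/3}$, so $\D Z\le-8\om Z-6Z^{4/3}$. Lemma \ref{mp} b) gives $Z\le(2t)^{-3}$. Part a) then shows that for $0<s<t$
\[
Z(t,x)\le(2s)^{-3}\exp\Big(-8\int_s^t\om\Big)=(2s)^{-3}\Big(\frac{e^{2s}-1}{e^{2t}-1}\Big)^4\ .
\]
We let $s\to0$. \qed

If $G,-q,-r$ were the second, third and fourth cumulants of a probability measure, Lemma \ref{pearson} would be Pearson's inequality between skewness and kurtosis. The flow improves on it as follows. We write $p_-=\max(-p,0)$.

\begin{prop}
\label{harnack}
At all points where $p\ge0$,
\begin{equation}
Q\le\frac1{2t-1+e^{-2t}}\ .
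\label{H1}
\end{equation}
There is an absolute constant $C_0$ such that for all $t\ge1$ and all $x$
\begin{equation}
Q\le2p_-^2+\frac{C_0}t\,(1+p_-)\ .
\label{H2}
\end{equation}
\end{prop}

\proof We show that $(G,H)$ stays above a moving line. Let $P(t)$ solve $\dot P=2P-2P^2$ with $0\le P<\om$, and put $a=\om-P$. Fix $t_0>0$ and let $E(t)>0$ solve
\[
\dot E=-8PE-2E^2/a\ ,\qquad E(t_0)=2a(t_0)^2\ .
\]
Then $(a,2a^2-E)$ solves \eqref{sys} with $\D$ replaced by $d/dt$. The ratio $\Delta=(2a^2-E)/a$ is smaller than $2\om$ and satisfies
\[
\dot\Delta=8a+2\Delta^2-(2a+4\om+2)\Delta\ ,\qquad\Delta(t_0)=0\ .
\]
We define the slope $A$ by the linear equation
\begin{equation}
\dot A=16a-2\Delta^2+(4\Delta-4a-4\om-2)A\ ,\qquad A(t_0)=0\ .
\label{slope}
\end{equation}
For $t\ge t_0$ we have $0\le\Delta\le A<4$, because
\begin{align*}
\dot\Delta&=8a>0&&\mbox{if }\ \Delta=0\ ,\\
\dot A&=-2(\Delta-2)^2-8(2\om-\Delta)<0&&\mbox{if }\ A=4\ ,\\
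\dot A-\dot\Delta&=2a(4-A)>0&&\mbox{if }\ A=\Delta\ .
\end{align*}
Put $\ell=a\Delta+A(G-a)$, so that $\ell\le4G$. By the first equation in \eqref{sys}, the expression
\[
\rho=8G^2-8\om\ell+2\ell^2/G-\D\ell
\]
is a function of $t$ and $G$ only. At $G=a$ it vanishes by the equations for $a$ and $\Delta$, and its $G$-derivative vanishes by \eqref{slope}. Up to terms affine in $G$ it equals $(8-2A)G^2+2a^2(A-\Delta)^2/G$. Therefore $\rho\ge(8-2A)(G-a)^2$.

Let $Z=\ell-H$. By Lemma \ref{pearson} we have $Z(t_0,\cdot)\le0$ and $Z\le4G$. Where $Z>0$ we have $0\le H<\ell\le4G$, and so
\[
\D Z=\Big(\frac{2(\ell+H)}G-8\om\Big)Z-\rho\ \le\ 16Z-(8-2A)(G-a)^2\ .
\]
On a compact time interval the right side is at most $-cZ^2$ for large $Z$. So $Z$ is bounded above by Lemma \ref{mp} b), and $Z\le0$ by part a). In terms of $Q$ this says
\begin{equation}
Q\le E+(4a-A)(P-p)+2(P-p)^2\ ,\qquad t\ge t_0\ .
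\label{line}
\end{equation}

If $p(t,x)\ge0$, we choose the solution $P$ with $P(t)=p(t,x)$. It stays between the solutions $0$ and $\om$. Then $Q(t,x)\le E(t)$. Since $\frac d{dt}E^{-1}\ge2/\om=2(1-e^{-2t})$, letting $t_0\to0$ gives \eqref{H1}.

Now take $P=0$ and $t_0=1/2$. For $t\ge1$ we have $E=O(1/t)$, $a=\om=1+O(1/t)$ and $\Delta=2+O(1/t)$. Equation \eqref{slope} becomes $\dot A=8-2A+O(1/t)$, so $4a-A=O(1/t)$. Thus \eqref{line} gives \eqref{H2} where $p<0$. Elsewhere \eqref{H2} follows from \eqref{H1}. \qed

\section{Global solutions in the ultraviolet limit}
\label{sec:uv}

\subsection{Triviality for arbitrary bare actions}

When $t$ is measured from the physical scale, removing the cutoff sends the initial time to $-\infty$. We first classify the possible limits.

\begin{thm}
\label{liouville}
Every global solution of \eqref{pde} on an interval $(-\infty,t_*)$ is free.
\end{thm}

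\proof By time translation we may assume $t_*>0$. We apply section \ref{sec:bounds} with an initial time tending to $-\infty$. This gives $p\le1$. As before, either $u$ is free or $p<1$ everywhere. In the second case we define $G,Q,y$ with $\om=1$. Lemma \ref{pearson} and \eqref{H2} give in the limit
\begin{equation}
Q\le2G^2\ ,\qquad Q\le2p_-^2\ .
\label{anc}
\end{equation}

{\it Step 1: curves along which $p$ is controlled.}
By \eqref{y}, the function $e^{-t}y$ is strictly increasing in $x$ and is annihilated by $\D$. By Lemma \ref{mp} a), its range, which is an open interval, can only shrink as $t$ grows. So its level curves $x=\ga(t)$ extend to all earlier times. They satisfy
\[
\dot\ga=\ga+2v+q/G\ .
\]
Since $(q/G)'=Q/G\le2y'$, Lemma \ref{liyau} gives $\ga\dot\ga\le C(1+\ga^2)$ on compact time intervals. So the curves also extend to all later times $t<t_*$. Along each of them
\[
\frac d{dt}\,p(t,\ga)=Q+2p-2p^2\le2p
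\]
by \eqref{anc}. Therefore
\begin{equation}
p(t,\ga(t))\ge e^{2t}\,p(0,\ga(0))\ ,\qquad t\le0\ .
\label{back}
\end{equation}

{\it Step 2: a lower bound on $p$, uniform in $x$.}
We have $|v(0,x)|\le C(1+|x|)$. By the mean value theorem there are a constant $K\ge1$ and points $x_j^\pm\to\pm\infty$ with $p(0,x_j^\pm)\ge-K$. Let $J_j(t)$ be the interval between the curves through these two points. By \eqref{back}, we have $p\ge-Ke^{2t}$ at its end points, and $p\ge-K_je^{2t}$ on all of it for some $K_j$.

Regard $p$ as a function of $y$ at fixed $t$. On $J_j(t)$ we get
\[
\pa_y^2p=Q/G^2\le2K_j^2e^{4t}\ ,
\]
because $G\ge1$ wherever $p\le0$. In the variable $y$ the length of $J_j(t)$ is proportional to $e^t$. Hence $p\ge-Ke^{2t}-C_je^{6t}$ on $J_j(t)$.

Define $t_1<0$ by $4Ke^{2t_1}=1$. For $t\le t_1$ the function
\[
P(t)=-\frac{2Ke^{2t}}{1-2Ke^{2t}}
\]
solves $\dot P=2P-2P^2$. We have shown that $p>P$ on $J_j(t)$ for all sufficiently negative $t$, and at the end points for all $t\le t_1$. The comparison principle on bounded domains gives $p\ge P$ on $J_j(t)$ for all $t\le t_1$. By Step 1 the intervals $J_j(t)$ exhaust $\R$. So
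\[
p\ge-m(t)\ ,\qquad m(t):=4Ke^{2t}\le1\ ,\qquad\mbox{for }\ t\le t_1,\ x\in\R\ .
\]

{\it Step 3: the third derivative vanishes.}
For $t\le t_1$ we now have $p''\le Q\le2m^2$. Thus for all $x$ and $h$
\[
-1\le p(t,x+h)\le1+q(t,x)\,h+m^2h^2\ ,
\]
which implies $q^2\le8m^2$. We have $\D q=(1-6p)q$ with $1-6p\le1+6m$. Lemma \ref{mp} a) gives, for $s<t\le t_1$,
\[
|q(t,x)|\le\sqrt8\,m(s)\exp\int_s^t(1+6m)\ \le\ C\,e^{s+t}\ .
\]
Letting $s\to-\infty$ we find $q=0$ for $t\le t_1$. A quadratic solution stays quadratic, so $u$ is free. \qed

We return to finite cutoff and to even solutions. At points with $q=0$ and $t\ge1$ we have $\pa_tp=Q+2p-2p^2$, and \eqref{H2} gives
\begin{equation}
\pa_tp\le2p+\frac{C_0}t\,(1+p_-)\ .
\label{crit}
\end{equation}
This applies at $x=0$. The right side is negative if $p\le-1$ and $t\ge t_2:=2C_0+1$. So for $M\ge1$
\begin{equation}
p(T,0)\ge-M\quad\Longrightarrow\quad p(t,0)\ge-M\ \mbox{ for }\ t_2\le t\le T\ .
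\label{axis}
\end{equation}
Let $\mathcal S(\mm,M)$ be the set of all even global solutions on $0<\mu\le\mm$ with $f_2(\mm)\ge-M$. Any family of even global solutions with a UV limit satisfies this condition for some $M$ and all large $\mm$.

\begin{thm}
\label{triv}
For every $M\ge1$, $s>0$ and $n\ge4$,
\[
\lim_{\mm\to\infty}\ \sup_{\mathcal S(\mm,M)}|f_n(\mm-s)|=0\ .
\]
For a family of even global solutions in which each $f_n$ is bounded on $[\mm-1,\mm]$ uniformly in the cutoff, also $f_n(\mm)\to0$ for all $n\ge4$.
\end{thm}

\proof Take any sequence of such solutions $u_j$ with $T_j\to\infty$, normalised by $u_j(T_j,0)=0$. By \eqref{axis} and Lemma \ref{liyau}, the functions $u_j(T_j+t,x)$ are uniformly bounded on compact subsets of $(-\infty,0)\times\R$. As in the proof of Proposition \ref{exist}, a subsequence converges in $C^\infty_{loc}$. The limit is free by Theorem \ref{liouville}, which proves the first claim. Under the additional assumption, \eqref{hier} bounds $\pa_\mu f_n$ uniformly on $[\mm-1,\mm]$, and we may let $s\to0$. \qed

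\subsection{The optimal upper bound on the four-point function}

We compare $q$ with functions of the form $g(t)\,y\,k(G)$. Put $\LL=\D-1+6p$, so that $\LL q=0$. From \eqref{y} and $\D G=-2G(p+\om-1)$ we get
\begin{equation}
\begin{split}
\LL(gyk)=\ &gy\Big[\frac{\dot g}g\,k+2p\,(3k-Gk_G)-2(\om-1)(k+Gk_G)-k_{GG}\,q^2\Big]\\
&+2g\,Gk_G\,q\ ,
\end{split}
\label{L}
\end{equation}
where subscripts denote derivatives with respect to $G$.

\begin{prop}
\label{upper}
Let $M\in\mathbb N$, $0<\vep<1$ and $k(G)=G^3+\vep(1+3G^4)$. For $T\ge T_0(M,\vep)$, all solutions in $\mathcal S(2T,M)$ satisfy, at $(t,x)=(T,0)$,
\[
r\le\frac{G\,k(G)}{6\,(T-\sqrt T)}\ .
\]
\end{prop}

\proof Throughout, $T$ is large and the constants depend only on $M$ and $\vep$.

{\it Step 1: the region.} Put $t_1=\sqrt T$ and
\[
m(t)=2C_0/t_1+2Me^{t-T}\le2M+1\ ,\qquad t_1\le t\le T\ .
\]
At a point with $q=0$ and $p=-m$, inequality \eqref{crit} gives
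\begin{equation}
\pa_t(p+m)\le-m+\dot m<0\ .
\label{cross}
\end{equation}
Since $p(T,0)>-m(T)$, it follows that
\begin{equation}
p(t,0)>-m(t)\ ,\qquad t_1\le t\le T\ .
\label{axis2}
\end{equation}
Let $\Omega$ be the closed set of points $(t,x)\in[t_1,T]\times[0,\infty)$ such that $p(t,\cdot)\ge-m(t)$ on $[0,x]$. On $\Omega$ we have $0<G\le2M+3$ and $y\ge0$.

Suppose that $(t,x)\in\Omega$, $t>t_1$ and $q(t,x)>0$. Then $x>0$ and $p(t,x)>-m(t)$. At every zero of $p+m$ in $[0,x]$ we have $q=0$, so \eqref{cross} holds there. By compactness,
\begin{equation}
[t-\eta,t]\times[x-\eta,x+\eta]\subset\Omega\quad\mbox{for some }\ \eta>0\ .
\label{nbhd}
\end{equation}

{\it Step 2: rough bounds.} On $\Omega$ we have $q'\le Q\le\bar Q:=2m^2+C_0(1+m)/t_1$. Where $q>0$ this gives $(q^2)'\le2\bar Q\,p'$. Integrating from the nearest zero of $q$ on the left, we get $q^2\le2\bar Q(\om+m)$. So $q\le C$ on $\Omega$.

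With Lemma \ref{pearson} we also get $q'\le\min(\bar Q,2G^2)\le(2\bar Q)^{1/2}y'$. Since $q=y=0$ at $x=0$, we conclude that
\begin{equation}
q\le C\,T^{-1/4}\,y\qquad\mbox{on }\ \Omega\cap\{t=t_1\}\ .
\label{init}
\end{equation}

{\it Step 3: the comparison function.} Let $N=24(M+1)$ and
\[
g(t)=\frac1{6(t-t_1)+T^{1/8}}\ ,\qquad F=g\,y\,k(G)+g^3y^N\ ,\qquad Z=q-F\ .
\]
Then $\dot g=-6g^2$. Both $g$ and $e^{-2t}/g$ tend to zero for $T\to\infty$, uniformly on $[t_1,T]$. By \eqref{init} and $k\ge\vep$, we have $Z\le0$ on $\Omega$ at $t=t_1$.

Consider a point of $\Omega$ with $Z>0$. There $q\ge gyk$. Moreover $p=1-G+O(e^{-2t})$ and $3k-Gk_G=3\vep(1-G^4)$. So \eqref{L} gives
\[
\LL(gyk)\ge gy\Big[6\vep(1-G)^2+g\,k\,(2Gk_G-6)-Ce^{-2t}-Cq^2\Big]\ .
\]
At $G=1$ we have $2Gk_G-6=24\vep>0$. Thus the second term in the bracket is at least $cg$ near $G=1$. Away from $G=1$ the first term dominates the second. Therefore
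\[
\LL(gyk)\ge c\,g^2y-C\,gy\,q^2\ .
\]
Using $p\ge-2M-1$ and the choice of $N$, we also find
\[
\begin{split}
\LL(g^3y^N)&=g^3y^N\big[N(3-2\om)-1+6p-18g\big]-N(N-1)\,g^3G^2y^{N-2}\\
&\ge g^3\,(y^N-Cy)\ .
\end{split}
\]
Since $F<q\le C$, we have $y\le Cg^{-1/8}$ and $q^2\le F^2+CZ\le C(g^2y^2+g^3y^N+Z)$. Hence
\[
gy\,q^2\le Cg^{11/4}\,y+Cg^{7/8}\,(g^3y^N+Z)\ .
\]
For large $T$ these three estimates give $\LL F\ge-Z$. So $\D Z\le CZ$ at all points of $\Omega$ where $Z>0$.

The function $Z$ is bounded above on $\Omega$. By \eqref{nbhd}, the first contact argument of Lemma \ref{mp} a) applies within $\Omega$, up to any time less than $T$. It gives $q\le F$ there. By \eqref{axis2} we may divide by $x$ and let $x\to0$. This gives $r\le g\,G\,k(G)$ at $x=0$, and we let $t\to T$. \qed

\subsection{Pure $\vp^4$-theory}

We now take the bare action
\begin{equation}
u_0(x)=\frac b2\,x^2+\frac\la4\,x^4\ ,\qquad\mbox{so that}\quad f_2(0)=b\ ,\quad f_4(0)=\la>0\ ,
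\label{phi4}
\end{equation}
and the solution given by Proposition \ref{exist}. It is even by uniqueness. We keep $\la$ fixed. Part a) of the next lemma is an inequality of GHS type, compare \cite{EMN}.

\begin{lemma}
\label{ghs}
a) We have $q\ge0$ for $x\ge0$.

b) If $b\ge1$, then $p(t,0)\ge1$ for all $t$.

c) For each $M\ge1$ and $t_*>0$ there is a $b_-$ such that $b\le b_-$ implies $p(t,0)\le-M$ on $[0,t_*]$.
\end{lemma}

\proof Replace $u_0'''=6\la x$ by $6\la x\,\chi(x/j)$, where $0\le\chi\le1$ is smooth, even, compactly supported and equal to $1$ near $0$. For large $j$ this gives regular data. They converge to $u_0$ with a common lower bound, so it suffices to treat these data. For them $p$ and $q$ are bounded on bounded time intervals, and a) follows from Lemma \ref{mp} a) applied to $-q$. In particular $r(t,0)\ge0$, so
\begin{equation}
\pa_tp(t,0)\ge2p(t,0)-2p(t,0)^2\ ,
\label{logistic}
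\end{equation}
which gives b).

For c) let $\bar v=-Mx+\eta x^5$ with $\eta=\frac1{25}e^{12M(t-t_*)}$. For $x\ge0$ and $t\le t_*$, the right side of \eqref{burg} evaluated on $\bar v$ is
\[
20\eta x^3-2M(1+M)x+(12M-2)\eta x^5-10\eta^2x^9\ \le\ 12M\eta x^5=\pa_t\bar v\ .
\]
Here we used $20x^3\le2x^5+50x$. If $b$ is sufficiently negative, then $v(0,x)\le bx+\la x^3\le\bar v(0,x)$ for $x\ge0$. Also $v=\bar v$ at $x=0$, and $v<\bar v$ for large $x$. So $v\le\bar v$ by comparison, which gives c). \qed

\begin{prop}
\label{lower}
Let $f<1$. For every $T>0$ there is a value of $b$ with $p(T,0)=f$. For any such choice,
\[
\liminf_{T\to\infty}\ 6T\,r(T,0)\ge(1-f)^4\ .
\]
\end{prop}

\proof The existence of $b$ follows from Lemma \ref{ghs} b), c) and from continuity in $b$.

The functions $\hat G=G/\om$ and $\hat y=y/\om$ are smooth up to $t=0$, where they equal $1$ and $x$. Put
\[
F=\kappa(t)\,\hat y\,\hat G^3\ ,\qquad\frac1{\kappa(t)}=\frac1{6\la}+6\int_0^t\hat G(s,0)^3\,ds\ .
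\]
We use \eqref{L} with $k=G^3$ and $g=\kappa\,\om^{-4}$. Since $\dot g/g=\dot\kappa/\kappa+8(\om-1)$, the terms with $\om-1$ cancel. For $x\ge0$ we have $q\ge0$ and $0\le\hat G\le\hat G(t,0)$. With $\om\ge1$ we obtain
\[
\LL F\le\frac{\dot\kappa}\kappa\,F+6\kappa\,\hat G^3q\le6\kappa\,\hat G(t,0)^3\,(q-F)\ .
\]
As $p\ge p(t,0)$, the function $Z=F-q$ satisfies $\D Z\le CZ$ where it is positive. Also $Z\le Cx$ and $xv\ge-Cx^2$ on $[0,T]\times[0,\infty)$, and $Z$ vanishes for $t=0$ and for $x=0$. Lemma \ref{mp} a) gives $q\ge F$, whence
\[
r(T,0)\ge\kappa(T)\,\hat G(T,0)^4\ .
\]
It remains to estimate $\kappa(T)$, using $\hat G\le1+p_-$. Choose $M\in\mathbb N$ with $f\ge-M$. By \eqref{axis}, we have $p(t,0)\ge-M$ on $[t_2,T]$. Lemma \ref{ghs} b), c) then confine $b$ to a compact interval independent of $T$. So $p(t,0)$ is bounded on $[0,t_2]$ uniformly in $T$. On $[\sqrt T,T]$ we use \eqref{axis2} and $\int m=O(\sqrt T)$. Altogether $1/\kappa(T)\le6T+O(\sqrt T)$. \qed

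Recall that $6f_4=r=Q$ at $x=0$, and that $\mu=2t$. Combining \eqref{H1} with Propositions \ref{upper} and \ref{lower}, and letting $\vep\to0$, we arrive at our last result.

\begin{thm}
\label{sharp}
a) Every even global solution on $0<\mu\le\mm$ satisfies
\[
f_4(\mu)\le\frac1{6\,(\mu-1+e^{-\mu})}\qquad\mbox{whenever }\ f_2(\mu)\ge0\ .
\]

b) For each $M$, uniformly on $\mathcal S(\mm,M)$ as $\mm\to\infty$,
\[
f_4(\mm)\le\frac{(1-f_2(\mm))^4+o(1)}{18\,\mm}\ .
\]

c) The bound b) is optimal. For every $\la>0$ and $f<1$, the bare mass in \eqref{phi4} can be chosen such that $f_2(\mm)=f$, and then
\[
\lim_{\mm\to\infty}\ \mm\,f_4(\mm)=\frac{(1-f)^4}{18}\ .
\]
\end{thm}

\noindent We end with two remarks.

\begin{itemize}
\item {\it The solutions constructed from the two-point function.}
The asymptotically free solutions of \cite{K22} and of Theorem \ref{flex} have uniformly bounded moments and a nontrivial UV limit. By Theorem \ref{triv}, for large $\mm$ they are not the Taylor coefficients of any global solution. Their effective actions exist near zero field, but cannot be continued to all real fields throughout the flow, even when the bare action is bounded.

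The trivial solutions of \cite{K22,KW} also differ in general from the solution of Proposition \ref{exist}. They satisfy $f_2(\mu)\to0$, whereas for fixed $b>0$ inequality \eqref{logistic} and $p\le\om$ force $f_2(\mu)\to1$.

\item {\it Scope.}
We have treated one field component, with the infrared cutoff $\al\le1$ of \cite{K22}. We have not proven the corresponding statements for the $O(N)$ models or the massive flow of \cite{KW}. Our results also make no assertion about the momentum dependent solutions of \cite{K26}. They do suggest that the decisive test for those solutions is the existence of the effective action at large fields on all scales.
\end{itemize}

\end{document}
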